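\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\TMCP}{\mathsf{TMCP}^e}
\DeclareMathOperator{\Iso}{Isom}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Isometry groups of non-smooth spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 53C50, 51K10, 22D05}
\keywords{Lorentzian length space, isometry group, timelike measure contraction property, Myers--Steenrod theorem}

\begin{abstract}
Let $X$ be a regular, globally hyperbolic, timelike non-branching Lorentzian length space with the timelike measure contraction property $\TMCP(K,N)$ in both time directions. We prove that the isometry group $\Iso(X)$ is a Lie group. We show that its dimension is at most $n(n+1)/2$, where $n=\lfloor N\rfloor$. If $N=n\geq 3$ and this dimension is attained, we show that $X$ is isometric to Minkowski space or to de~Sitter space. No manifold structure or tangent cones are assumed, and isometries are not required to preserve the measure.
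\end{abstract}

\maketitle

\section{Introduction}

Lorentzian length spaces, introduced by Kunzinger and S\"amann \cite{KS}, describe a spacetime through its causal order and time separation alone. Cavalletti and Mondino \cite{CM} defined timelike lower Ricci curvature bounds for these spaces by means of a reference measure (see also \cite{Br}). The weaker of their conditions is the timelike measure contraction property $\TMCP(K,N)$, in which $N$ serves as an upper bound for the dimension. For timelike non-branching spaces, it is already enough for a version of Hawking's singularity theorem.

A basic question about any class of singular spaces is whether their isometry groups are Lie groups, as they are for Riemannian manifolds \cite{MS}. In positive signature, this was proved for Alexandrov spaces by Fukaya and Yamaguchi \cite{FY}, for Ricci limit spaces by Cheeger, Colding and Naber \cite{CC,CN}, and for $\mathsf{RCD}$ spaces by Guijarro and Santos-Rodr\'iguez \cite{GS} and by Sosa \cite{So}. Sosa also treated essentially non-branching spaces with the measure contraction property, under an assumption on their tangent cones. Galaz-Garcia and Guijarro \cite{GG} found the largest possible dimension of the isometry group of an Alexandrov space, and showed that only Riemannian space forms attain it. Much less is known in Lorentzian signature. Maps preserving the time separation are studied in \cite{MiS}, isometric actions on globally hyperbolic spacetimes in \cite{Za}, and invariant time separations on a given Lie group in \cite{Be}. To our knowledge, it has remained open whether the isometry group of a synthetic spacetime with a curvature bound is a Lie group, or even locally compact. We settle this for timelike non-branching spaces with measure contraction.

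There are three obstacles to carrying over the proofs just mentioned. Lorentzian isometries preserve no given metric and can have non-compact isotropy, so the theorem of van Dantzig and van der Waerden \cite{DW} does not apply. Small subgroups are usually excluded by blowing up at a point with a Euclidean tangent cone, and no such points are at our disposal. Finally, there is no invariant Hausdorff dimension with which to bound the orbits. We work instead with two ideas. The first resembles the proof given in \cite{GG} of Kleiner's Isotropy Lemma: replace a piece of a geodesic by its image under an isometry, and compare the lengths. We apply it to all the elements of a small compact group at once, and find that such a group cannot exist. The second, taken from \cite{GG}, is to bound separately an orbit and an isotropy group, using a faithful action of the latter in one dimension less.

Section~\ref{S:Prelims} contains the definitions and two consequences of non-branching. In section~\ref{S:Compact} we show that $\Iso(X)$ acts properly on chronologically related pairs of points, and hence is locally compact. In section~\ref{S:Lie} we prove that $\Iso(X)$ is a Lie group, and give examples showing that neither non-branching nor the finiteness of $N$ can be dropped. In section~\ref{S:Bound} we obtain the sharp bound $\dim\Iso(X)\leq n(n+1)/2$, where $n=\lfloor N\rfloor$. In section~\ref{S:Rigidity} we show that, for an integer $N\geq3$, equality forces $X$ to be smooth, and in fact to be Minkowski or de~Sitter space; this fails for $N=2$. We do not treat the weaker essential non-branching condition of \cite{Br}, nor the equality case for non-integer $N$.

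\section{Preliminaries}\label{S:Prelims}

We list the properties of Lorentzian length spaces that we need and take them as our definition, so that the proofs can be read without further background.

\subsection{Background and notation}
Let $X$ be a connected, locally compact, second countable Hausdorff space with a closed partial order $\leq$ and a continuous function $\tau:X\times X\to[0,\infty)$. We fix an auxiliary proper metric $d$ inducing the topology. Write $x\ll y$ if $\tau(x,y)>0$, and set
\begin{gather*}
I^+(x)=\{y: x\ll y\},\qquad I^-(x)=\{y:y\ll x\},\qquad I(x,z)=I^+(x)\cap I^-(z),\\
P=\{(x,y):x\ll y\},\qquad J(C,C')=\{y: x\leq y\leq z\text{ for some }x\in C,\ z\in C'\}.
\end{gather*}
For a set $W$, let $I^\pm(W)$ be the union of the sets $I^\pm(x)$, $x\in W$. A \emph{geodesic} is a continuous curve $\gamma:[0,1]\to X$ with $\gamma_0\ll\gamma_1$ and $\tau(\gamma_s,\gamma_t)=(t-s)\tau(\gamma_0,\gamma_1)$ for $s\leq t$. We call $X$ a \emph{spacetime} if the following hold.
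\begin{enumerate}
\item[(S1)] $\tau(x,y)=0$ unless $x\leq y$, and $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$ if $x\leq y\leq z$.
\item[(S2)] $J(C,C')$ is compact whenever $C$ and $C'$ are compact.
\item[(S3)] The sets $I^\pm(x)$ are non-empty, and every pair in $P$ is joined by a geodesic.
\item[(S4)] Let $x\leq y\leq z$ and $x\ll z$. If $\tau(x,y)=\tau(x,z)$, then $y=z$. If $\tau(y,z)=\tau(x,z)$, then $x=y$.
\end{enumerate}
Connected, proper, globally hyperbolic and regularly localizable Lorentzian length spaces \cite{KS} are spacetimes. Condition (S4) is regularity: a maximizing curve of positive length has no null pieces. A spacetime is (timelike) \emph{non-branching} if two geodesics that agree on $[0,t]$ or on $[t,1]$, for some $t\in(0,1)$, are equal.

If $x\ll y\ll z$ and $\tau(x,y)+\tau(y,z)=\tau(x,z)$, then (S1) shows that geodesics from $x$ to $y$ and from $y$ to $z$ concatenate to a geodesic. For a compact set $A\subset I^+(x)$ and $s\in(0,1)$, put
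\[
A_{s,x}=\{\gamma_s:\gamma\text{ is a geodesic from $x$ to a point of }A\}.
\]
Its points are the $w$ with $\tau(x,w)=s\tau(x,a)$ and $\tau(w,a)=(1-s)\tau(x,a)$ for some $a\in A$, so it is compact. By (S2) and (S4), it enters every neighborhood of $A$ as $s\to1$, and every neighborhood of $x$ as $s\to0$. For $A\subset I^-(x)$ we define $A_{s,x}$ by reversing time.

Let $1\leq N<\infty$. A Radon measure $\m$ of full support is \emph{$N$-admissible} if, for every compact $Q\subset P$, there is $\kappa\geq0$ such that
\begin{equation}\label{E:MC}
\m(A_{s,x})\geq s^Ne^{-\kappa(1-s)}\,\m(A),\qquad 0<s<1,
\end{equation}
whenever $A$ is compact and $\{x\}\times A\subset Q$ or $A\times\{x\}\subset Q$. This holds if $(X,\m)$ and its time reversal satisfy $\TMCP(K,N)$, and in particular under the timelike curvature-dimension condition of \cite{CM}. Indeed, one may assume $K<0$. The defining entropy inequality for the normalized restriction of $\m$ to $A$, together with Jensen's inequality, then gives
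\[
\m(A_{s,x})\geq\left(\frac{\sinh s\theta}{\sinh\theta}\right)^N\m(A),\qquad \theta=\sqrt{-K/N}\,\max_Q\tau,
\]
and $\sinh s\theta/\sinh\theta\geq se^{-(1-s)\theta}$.

\emph{Unless stated otherwise, $X$ is a non-branching spacetime with an $N$-admissible measure $\m$.} These hypotheses are symmetric in time, and we will use the time reversal of each statement without comment.

An \emph{isometry} is a bijection of $X$ preserving $\tau$. By (S3), each point is a limit of points in its future and of points in its past. It follows from (S2) that the sets $I(x,z)$ form a basis of the topology. Also, $x\leq y$ if and only if $I^+(y)\subset I^+(x)$. Hence isometries are homeomorphisms and preserve $\leq$. We write $G=\Iso(X)$ for the group they form, with the compact-open topology, $G^0$ for its identity component, and $G_x$ for the isotropy group at $x$.

We will use two simple facts. First, \eqref{E:MC} is linear in $\m$. Thus $\int g_*\m\,d\lambda(g)$ is $N$-admissible for every non-zero finite measure $\lambda$ with compact support in $G$ (averaging is used for $\mathsf{RCD}$ spaces in \cite{SR}). Second,
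\begin{equation}\label{E:conn}
\text{if $W\neq\emptyset$ and $I^+(W)\cup I^-(W)\subset W$, then $W=X$.}
\end{equation}
To see this, let $x\in\overline W$ and $y\gg x$. Then $I^-(y)$ meets $W$, so $y\in W$, and the neighborhood $I^-(y)$ of $x$ lies in $W$. Hence $W$ is open and closed.

\subsection{Bisectors and uniqueness of geodesics}
The next two lemmas rest on an overlap argument familiar from optimal transport \cite{Gi,CH}; see \cite{CM} for the Lorentzian case. We include the short proofs.

\begin{lem}\label{L:bisector}
If $x\neq x'$, then $\{z\in I^+(x):\tau(x,z)=\tau(x',z)\}$ has measure zero. In particular, it has empty interior.
\end{lem}

\begin{proof}
Suppose that it contains a compact set $A$ of positive measure, and choose an open $V\supset A$ with $\m(V)<\frac32\m(A)$. For $s$ close to $1$, the sets $A_{s,x}$ and $A_{s,x'}$ lie in $V$ and have measure greater than $\frac34\m(A)$, so they meet. Thus $\gamma_s=\eta_s$ for geodesics $\gamma$ from $x$ to $a\in A$ and $\eta$ from $x'$ to $b\in A$. Put $\ell=\tau(x,a)=\tau(x',a)$ and $\ell'=\tau(x,b)=\tau(x',b)$. Passing through $\gamma_s$, we get
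\[
\ell=\tau(x',a)\geq s\ell'+(1-s)\ell,\qquad \ell'=\tau(x,b)\geq s\ell+(1-s)\ell'.
\]
Hence $\ell=\ell'$ and equality holds. Then $\eta|_{[0,s]}$ followed by $\gamma|_{[s,1]}$ is a geodesic starting at $x'$. It agrees with $\gamma$ on $[s,1]$, so $x'=x$, a contradiction.
\end{proof}

Let $P_0\subset P$ be the set of pairs $(x,y)$ joined by a unique geodesic $\gamma^{xy}$. It is a Borel set: its complement in $P$ is the union, over rational $t$ and integers $j$, of the closed sets of pairs having two $t$-intermediate points at distance at least $1/j$. By (S2) and (S4), $\gamma^{xy}_t$ is continuous on $P_0\times[0,1]$. By concatenation and non-branching, the endpoints of a proper subsegment of a geodesic form a pair in $P_0$.

\begin{lem}\label{L:unique}
For every $x$, almost every $y\in I^+(x)$ satisfies $(x,y)\in P_0$. If $A\subset I^+(x)$ is compact and $0<s<1$, the image of $\m|_A$ under $y\mapsto\gamma^{xy}_s$ is at most $s^{-N}e^{\kappa(1-s)}\m$, where $\kappa$ is the constant for $\{x\}\times A$.
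\end{lem}

\begin{proof}
Let $A$ be a compact set of points $y\gg x$ with $(x,y)\notin P_0$. Then $A_{s,x}$ is disjoint from $A$, by the remark preceding the lemma. Letting $s\to1$ as in the previous proof gives $\m(A)=0$. For the second assertion, let $B$ be a Borel set and let $A'\subset A$ be a compact set of points $y$ with $(x,y)\in P_0$ and $\gamma^{xy}_s\in B$. Then $A'_{s,x}\subset B$. Apply \eqref{E:MC} to $A'$ and take the supremum over $A'$.
\end{proof}

\section{Local compactness}\label{S:Compact}

Boosts show that $G$ need not act properly on $X$. Chronologically related pairs provide a substitute.

\begin{thm}\label{T:proper}
The group $G$ is a locally compact topological group, and it acts properly on $P$.
\end{thm}

\begin{proof}
We first show that convergence to the identity spreads from an open set to the whole space.

\begin{lem}\label{L:spread}
If $h_j\in G$ converge pointwise to the identity on a non-empty open set, then they converge to the identity locally uniformly on $X$. In particular, an isometry fixing a non-empty open set pointwise is the identity.
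\end{lem}

\begin{proof}[Proof of Lemma~\ref{L:spread}]
Let $W$ be the interior of $\{x:h_jx\to x\}$. We claim that $h_jx_j\to x$ whenever $x_j\to x\in I^+(W)$. Otherwise, along a subsequence, $d(h_jx_j,x_j)\geq\varepsilon>0$. Choose $w\in W$ with $w\ll x$. Since $h_jw\to w$, for large $j$ a geodesic from $w$ to $x_j$ contains a point $y_j$ with $d(h_jy_j,y_j)=\varepsilon$. By (S2), we may assume that $y_j\to y\geq w$ and $h_jy_j\to y'\neq y$. For $z\in W$,
\[
\tau(z,y')=\lim\tau(h_jz,h_jy_j)=\tau(z,y).
\]
As $W\cap I^-(w)$ is a non-empty open subset of $I^-(y)$, this contradicts Lemma~\ref{L:bisector}. The claim and its time reversal give $I^\pm(W)\subset W$. By \eqref{E:conn}, $W=X$, and now the claim applies at every point.
\end{proof}

Let $g_k\in G$, and suppose that $(a_k,b_k)\to(a,b)\in P$ and $(g_ka_k,g_kb_k)\to(a',b')$. We will find a subsequence along which $g_k$ and $g_k^{-1}$ converge locally uniformly to mutually inverse isometries. Since $G$ is metrizable, this gives properness, local compactness and the continuity of inversion.

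Pass to a subsequence whose graphs converge, in the sense of Kuratowski, to a closed set $R\subset X\times X$. If $(x,x'),(y,y')\in R$, then $\tau(x,y)=\tau(x',y')$. Put $\Omega=I(a,b)$ and $\Omega'=I(a',b')$. If $x_k\to x\in\Omega$, then $g_kx_k\in I(g_ka_k,g_kb_k)$ for large $k$, so this sequence is bounded. Each of its limit points $x'$ satisfies $(x,x')\in R$ and lies in $\Omega'$. In the same way, each point of $\Omega'$ is related by $R$ to a point of $\Omega$. Consequently, two limit points $x',x''$ satisfy $\tau(\cdot,x')=\tau(\cdot,x'')$ on $\Omega'$, and they coincide by Lemma~\ref{L:bisector}. Thus $g_k$ converges locally uniformly on $\Omega$ to a map $f:\Omega\to\Omega'$. Likewise, $g_k^{-1}$ converges on $\Omega'$ to $f^{-1}$.

It follows that $g_l^{-1}g_k$ tends to the identity on $\Omega$ as $k,l\to\infty$. By Lemma~\ref{L:spread}, it does so locally uniformly on $X$. Given a compact set $C$, there are therefore an index $l$ and a compact set $C'$ with $g_kC\subset g_lC'$ for all $k\geq l$. The same holds for the inverses. We can now repeat the previous paragraph with $X$ in place of $\Omega$ and $\Omega'$, which gives the required convergence.
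\end{proof}

For the metric analogue of the following consequence, see \cite{So,GS}.

\begin{lem}\label{L:fix}
The fixed point set of an isometry $g\neq\mathrm{id}$ has measure zero.
\end{lem}

\begin{proof}
By Lemma~\ref{L:spread}, the points $x$ with $gx\neq x$ are dense, so countably many of their futures cover $X$. A fixed point $z\in I^+(x)$ satisfies $\tau(x,z)=\tau(gx,z)$, and Lemma~\ref{L:bisector} applies.
\end{proof}

\section{Lie group structure}\label{S:Lie}

We come to the Lorentzian version of the Myers--Steenrod theorem.

\begin{thm}\label{T:Lie}
Let $X$ be a non-branching spacetime with an $N$-admissible measure. Then $\Iso(X)$ is a Lie group.
\end{thm}

\begin{proof}
By the Gleason--Yamabe theorem (see \cite{Ta}), the locally compact group $G$ has an open subgroup $G'$ with arbitrarily small compact normal subgroups $H$ for which $G'/H$ is a Lie group. The intersection of two such subgroups is again one. Suppose that $G$ is not a Lie group. Then there are non-trivial compact subgroups $H_1\supset H_2\supset\cdots$ that shrink to the identity. After averaging over $H_1$, we may assume that all of them preserve $\m$.

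Let $H=H_k$, and denote its Haar probability measure by $|\cdot|$. For $(x,y)\in P$, put
\begin{align*}
S^+(x,y)&=\{h\in H:\tau(x,hy)>\tau(x,y)\},\\
S^-(x,y)&=\{h\in H:\tau(x,hy)<\tau(x,y)\},
\end{align*}
and consider the Borel set
\[
E_k=\{(x,y)\in P:|S^+(x,y)|>|S^-(x,y)|\}.
\]
Thus $(x,y)\in E_k$ when $\tau(x,y)$ lies in the lower half of the values of $\tau(x,\cdot)$ on the orbit $Hy$. We need two lemmas, which will turn out to be incompatible.

\begin{lem}\label{L:super}
If $y$ is an interior point of a geodesic from $x$ to $z$, then
\[
\one_{E_k}(x,y)+\one_{E_k}(y,z)\leq\one_{E_k}(x,z).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{L:super}]
Let $h\in H$. If $x\ll hy$, we may follow a geodesic from $x$ to $hy$ by the translate of the segment from $y$ to $z$. This gives
\[
\tau(x,hz)-\tau(x,z)\geq\tau(x,hy)-\tau(x,y).
\]
Hence $S^+(x,y)\subset S^+(x,z)$ and $S^-(x,z)\subset S^-(x,y)$. Similarly, if $y\ll hz$, then
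\[
\tau(x,hz)-\tau(x,z)\geq\tau(y,hz)-\tau(y,z),
\]
so $S^+(y,z)\subset S^+(x,z)$ and $S^-(x,z)\subset S^-(y,z)$. Therefore, if either $(x,y)$ or $(y,z)$ is in $E_k$, so is $(x,z)$.

It remains to see that they are not both in $E_k$. Whenever $x\ll hy\ll z$, we have
\[
\tau(x,hy)+\tau(y,h^{-1}z)=\tau(x,hy)+\tau(hy,z)\leq\tau(x,y)+\tau(y,z).
\]
It follows that $S^+(x,y)^{-1}\subset S^-(y,z)$ and $S^+(y,z)^{-1}\subset S^-(x,y)$. Haar measure on $H$ is invariant under inversion. If both pairs were in $E_k$, we would obtain
\[
|S^+(x,y)|>|S^-(x,y)|\geq|S^+(y,z)|>|S^-(y,z)|\geq|S^+(x,y)|,
\]
which is impossible.
\end{proof}

\begin{lem}\label{L:equi}
Let $\nu$ be a probability measure with compact support in $P$, absolutely continuous with respect to $\m\times\m$. Then
\[
\tfrac13\leq\liminf_{k\to\infty}\nu(E_k)\leq\limsup_{k\to\infty}\nu(E_k)\leq\tfrac12.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{L:equi}]
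Take $k$ so large that $H_ky\subset I^+(x)$ for all $(x,y)$ in the support of $\nu$, and put
\[
p_k(x,y)=|\{h\in H_k:(x,hy)\in E_k\}|.
\]
Let $\mu$ be the distribution of $h\mapsto\tau(x,hy)$. By the invariance of Haar measure,
\[
p_k(x,y)=\mu\bigl(\{t:\mu((t,\infty))>\mu((-\infty,t))\}\bigr).
\]
For $\nu$-almost every $(x,y)$, the orbit $H_ky$ has at least two points, by Lemma~\ref{L:fix}. Moreover, by Lemma~\ref{L:bisector} and Fubini's theorem, the pairs $(h,h')$ with $hy\neq h'y$ and $\tau(x,hy)=\tau(x,h'y)$ form a null set in $H_k\times H_k$. If the orbit is infinite, the isotropy group of $y$ is null in $H_k$; then $\mu$ has no atoms and $p_k(x,y)=\frac12$. If the orbit has $j$ points, then $\mu$ is uniform on $j$ values and $p_k(x,y)=\lfloor j/2\rfloor/j$. In both cases, $\frac13\leq p_k\leq\frac12$.

Let $\rho$ be the density of $\nu$. Since $\m$ is invariant, for every $h\in H_k$ we have
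\[
\nu(E_k)=\iint\rho(x,hy)\,\one_{E_k}(x,hy)\,d\m(x)\,d\m(y).
\]
Approximating $\rho$ by continuous functions with compact support, we see that $\rho(x,hy)-\rho(x,y)$ tends to zero in $L^1(\m\times\m)$ as $k\to\infty$, uniformly for $h\in H_k$. Replace $\rho(x,hy)$ by $\rho(x,y)$ and integrate over $h$. This gives $\nu(E_k)=\int p_k\,d\nu+o(1)$.
\end{proof}

Choose compact sets $B,B'$ of positive measure with $B\times B'\subset P$, and let $\nu_0$ be the normalized restriction of $\m\times\m$ to $B\times B'$. For $\nu_0$-almost every $(x,z)$, the midpoint $y=\gamma^{xz}_{1/2}$ is defined. Let $\nu_1$ and $\nu_2$ be the distributions of $(x,y)$ and $(y,z)$. They have compact support in $P$, and they are absolutely continuous by Lemma~\ref{L:unique} and its time reversal. Integrating the inequality of Lemma~\ref{L:super}, we get
\[
\nu_1(E_k)+\nu_2(E_k)\leq\nu_0(E_k).
\]
Lemma~\ref{L:equi} now gives $\frac23\leq\frac12$. This contradiction proves the theorem.
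\end{proof}

Both hypotheses of the theorem are needed, as products show.

\begin{example}
Let $(Y,d_Y)$ be a compact geodesic space. On $X=\RR\times Y$, declare $(t,y)\leq(t',y')$ if $t'-t\geq d_Y(y,y')$, and in that case let $\tau^2=(t'-t)^2-d_Y(y,y')^2$. Then $X$ is a spacetime, it is non-branching if $Y$ is, and $\Iso(Y)$ is a compact subgroup of $\Iso(X)$. If $Y$ satisfies $\mathsf{MCP}(0,N)$, the product measure is $(N+1)$-admissible by Fubini's theorem. Sosa \cite{So} constructed an $\mathsf{MCP}(2,3)$ space $Y$ whose isometry group is not a Lie group, so non-branching cannot be omitted. If instead $Y$ is the $\ell^2$-product of circles of lengths $2^{-j}$, $j\geq1$, then $X$ is non-branching and $\Iso(X)$ contains an infinite-dimensional torus. Thus the admissible measure cannot be omitted either.
\end{example}

\section{Dimension bound}\label{S:Bound}

We now estimate the dimension of $G$. The bound is the one for Lorentzian manifolds, and Minkowski space shows that it is sharp.

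\begin{thm}\label{T:bound}
Let $X$ be a non-branching spacetime with an $N$-admissible measure, and let $n=\lfloor N\rfloor$. Then every orbit of $\Iso(X)$ has dimension at most $n$, every isotropy group has dimension at most $n(n-1)/2$, and
\[
\dim\Iso(X)\leq\frac{n(n+1)}{2}.
\]
\end{thm}

\begin{proof}
Since $X$ has no invariant metric, we bound the orbits by packing translates of the sets $A_{s,p}$. To separate them we use an integral version of the distance of Noldus \cite{No}.

\begin{lem}\label{L:orbits}
\begin{enumerate}
\item The orbits of $G$ have dimension at most $N$. If equality occurs, some orbit of $G^0$ has positive mass for an $N$-admissible measure.
\item For every $o\in X$, the orbits of $G_o$ in $I^+(o)$ have dimension at most $N-1$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{L:orbits}]
Fix $o\in X$, and let $(H,Y)$ be either $(G,X)$ or $(G_o,I^+(o))$. Let $k$ be the largest dimension of an $H$-orbit in $Y$; we may assume $k\geq1$. If $x_j\to x$, every limit of the isotropy algebras at $x_j$ is contained in the isotropy algebra at $x$. Hence $k$ is attained on an open set. Let $C$ be a compact subset of it with non-empty interior.

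Let $U$ be a compact symmetric neighborhood of the identity in $G$. Using left Haar measure, define the $N$-admissible measures
\[
\m_1=\int_Ug_*\m\,dg,\qquad\m_2=\int_{U^2}g_*\m\,dg.
\]
Then $h_*\m_1\leq\m_2$ for $h\in U$. Put
\begin{align*}
D_1(x,y)&=\int_C|\tau(z,x)-\tau(z,y)|\,d\m_1(z),\\
D_2(x,y)&=\int_{UC}|\tau(z,x)-\tau(z,y)|\,d\m_2(z),\\
T(x)&=\tau(o,x)+\int_{UC}\tau(z,x)\,d\m_2(z).
\end{align*}
By Lemma~\ref{L:bisector}, $D_1$ is a continuous metric on $\inte C$. The function $T$ is continuous and non-decreasing for $\leq$. For $h\in U$ and $x\leq y$, we have
\begin{equation}\label{E:D}
D_1(hx,hy)\leq D_2(x,y)\leq T(y)-T(x).
\end{equation}

We claim that there are $p\in\inte C$, a compact set $A\subset I^+(p)$ with $\m_1(A)>0$, and $L>0$ such that
\begin{equation}\label{E:good}
T(y)-T(p)\leq Ls\qquad\text{for all $s\in(0,1)$ and $y\in A_{s,p}$.}
\end{equation}
Consider the Borel set
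\[
\mathcal G=\Bigl\{(p,a)\in P_0: p\in\inte C,\ \sup_{0<s<1}\frac{T(\gamma^{pa}_s)-T(p)}{s}<\infty\Bigr\}.
\]
Choose compact sets $B,B'$ of positive $\m_1$-measure with $B\times B'\subset P$ and $J(B,B')\subset\inte C$. Along every geodesic, $T$ is monotone and therefore differentiable almost everywhere. By Fubini's theorem, there is $t\in(0,1)$ such that $(\gamma^{xz}_t,z)\in\mathcal G$ for almost every $(x,z)\in B\times B'$. The distribution of $(\gamma_t^{xz},z)$ is absolutely continuous by Lemma~\ref{L:unique}, so $(\m_1\times\m_1)(\mathcal G)>0$. Some section of $\mathcal G$ then has positive measure, and the claim follows by inner regularity.

Exponentiating a small cube transverse to the isotropy algebra at $p$, we obtain a compact set $U_0\subset U\cap H^0$ such that $\Sigma=U_0p$ lies in $\inte C$ and is homeomorphic to $[0,1]^k$. The metric $D_1$ induces the topology of $\Sigma$. By Szpilrajn's theorem \cite[Chapter~VII]{HW}, $(\Sigma,D_1)$ has positive $k$-dimensional Hausdorff measure. Hence a maximal $3Ls$-separated subset $\{h_ip\}$ of $\Sigma$, with $h_i\in U_0$, has at least $cs^{-k}$ points. Here and below, $c$ denotes positive constants independent of $s$.

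The sets $h_iA_{s,p}$ are pairwise disjoint. Indeed, if $h_iy=h_jy'$ with $y,y'\in A_{s,p}$, then \eqref{E:D} and \eqref{E:good} give $D_1(h_ip,h_jp)\leq2Ls$. Also, $\m_2(h_iA_{s,p})\geq\m_1(A_{s,p})\geq cs^N$. Their union $F_s$ therefore satisfies
\begin{equation}\label{E:pack}
\m_2(F_s)\geq cs^{N-k}.
\end{equation}
As $s\to0$, the compact sets $F_s$ enter every neighborhood of $\Sigma$. It follows that $k\leq N$, and that $\m_2(\Sigma)>0$ if $k=N$. This proves (1).

Now let $H=G_o$ and $r=\tau(o,p)$. By \eqref{E:good}, we have $r\leq\tau(o,\cdot)\leq r+Ls$ on $F_s$. Contract $F_s$ towards $o$ by those factors $1-2iLs/r$, $i=1,2,\dots$, that are at least $\frac12$. For small $s$, there are at least $c/s$ of them. The resulting sets are disjoint, since $\tau(o,\cdot)$ maps them into disjoint intervals. They lie in a fixed compact set, and each has measure at least $c\,\m_2(F_s)$ by \eqref{E:MC}. Hence $\m_2(F_s)\leq s/c$, and \eqref{E:pack} gives $k\leq N-1$.
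\end{proof}

Fix $o\in X$, and let $H$ be the identity component of $G_o$. By Theorem~\ref{T:proper}, $H$ acts properly on $I^+(o)$. As in the Principal Orbit Theorem of \cite{GG}, choose $y\in I^+(o)$ whose compact isotropy group $H_y$ has the least dimension and, subject to this, the fewest components. By properness, $H_{y'}$ lies in any given neighborhood of $H_y$ when $y'$ is close to $y$. It is then conjugate to a subgroup of $H_y$, by the theorem of Montgomery and Zippin on subgroups near a compact subgroup \cite{MZ}. By the choice of $y$, it is conjugate to $H_y$ itself.

An element acting trivially on the orbit $Hy$ belongs to every conjugate of $H_y$. It thus fixes a neighborhood of $y$, and is the identity by Lemma~\ref{L:spread}. Hence $H$ acts effectively on the connected manifold $H/H_y$. This manifold has an invariant Riemannian metric, and its dimension is at most $n-1$ by Lemma~\ref{L:orbits}. The isometry group of a connected Riemannian $k$-manifold has dimension at most $k(k+1)/2$, with equality only for $\RR^k$, $\mathbb S^k$, $\RR P^k$ and $\mathbb H^k$ \cite[Theorem~II.3.1]{Ko}. Therefore $\dim G_o\leq n(n-1)/2$, and
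\begin{equation}\label{E:sum}
\dim G=\dim Go+\dim G_o\leq n+\frac{n(n-1)}{2}=\frac{n(n+1)}{2}.\qedhere
\end{equation}
\end{proof}

\section{Rigidity}\label{S:Rigidity}

Finally, we show that a spacetime with as many symmetries as Theorem~\ref{T:bound} allows has no singularities.

\begin{thm}\label{T:rigid}
Let $X$ be a non-branching spacetime with an $n$-admissible measure, where $n\geq3$ is an integer. If $\dim\Iso(X)=n(n+1)/2$, then $X$ is isometric to one of the following:
\begin{enumerate}
\item The $n$-dimensional Minkowski space.
\item An $n$-dimensional de~Sitter space.
\end{enumerate}
\end{thm}

\begin{proof}
Equality holds in \eqref{E:sum} for every $o$. Thus all orbits have dimension $n$, and the identity component of each $G_o$ is the identity component of the isometry group of one of the four Riemannian space forms of dimension $n-1$ listed above. By Lemma~\ref{L:orbits}, we may assume that some orbit $O$ of $G^0$ has positive $\m$-measure. We regard $O$ as a connected homogeneous $n$-manifold, mapped continuously and injectively into $X$. Let $\mathfrak g$ be the Lie algebra of $G$.

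\begin{lem}\label{L:flow}
Let $(x,z)\in P_0$ and $\gamma=\gamma^{xz}$. Suppose that $\gamma_t\in O$ for a set of $t$ of positive measure. Then $\gamma_t=\exp(t\xi)x$ for some $\xi\in\mathfrak g$ and all $t\in[0,1]$. Moreover, $\gamma$ is fixed pointwise by a subgroup $K\cong\SO(n-1)$ of $G^0$, which acts on $T_xO$ as the sum of the standard representation and the trivial one on $\RR\dot\gamma_0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{L:flow}]
Let $K$ be the identity component of $G_x\cap G_z$. It is compact by Theorem~\ref{T:proper}, and it fixes $\gamma$ by uniqueness. By Lemma~\ref{L:orbits},
\[
\dim K\geq\dim G_x-(n-1)=\tfrac12(n-1)(n-2).
\]
By Lemma~\ref{L:fix}, $K$ acts effectively on $O$. Hence its representation on the tangent space at any fixed point in $O$ is faithful.

The manifold $O$ is a countable union of compact sets, and on each of them its topology agrees with that of $X$. There is thus a compact set $\mathcal T\subset(0,1)$ of positive measure on which $\gamma$ is a continuous map into the manifold $O$. Let $t_0\in\mathcal T$ be a density point, and put $q=\gamma_{t_0}$. The action of $K$ on $O$ is linearizable near $q$, and $q$ is not an isolated fixed point. So $K$ fixes a non-zero vector of $T_qO$. The bound on $\dim K$ now forces $K=\SO(n-1)$, and its fixed set near $q$ is an arc. By averaging over $K$, a tangent vector to this arc is induced by some $\xi\in\mathfrak g$ fixed by $\mathrm{Ad}(K)$. The arc is then parametrized by $c(a)=\exp(a\xi)q$.

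Intersecting $\mathcal T$ with a short interval about $t_0$, we can write $\gamma_t=c(a(t))$ for $t\in\mathcal T$, where $a$ is continuous and small. The function $f(b)=\tau(q,c(b))$ satisfies $f(jb)\geq jf(b)$ for positive integers $j$, by (S1). Hence $f(b)\leq M|b|$ for $|b|\leq1$ and some $M$. For $t<t'$ in $\mathcal T$, we obtain
\[
(t'-t)\tau(x,z)=f(a(t')-a(t))\leq M|a(t')-a(t)|.
\]
It follows that $\mathcal A=a(\mathcal T)$ has positive measure. So does $\mathcal A\cap(\mathcal A-b)$, for all small $b$.

Consequently, $\exp(b\xi)$ maps two distinct points of $\gamma(\mathcal T)$ to points of $\gamma(\mathcal T)$. It preserves their time separation and maps the unique geodesic between them into $\gamma$. By non-branching, there is a number $\delta(b)$, with $|\delta(b)|\leq\operatorname{diam}\mathcal T$, such that
\[
\exp(b\xi)\gamma_t=\gamma_{t+\delta(b)}\qquad\text{whenever }t,\ t+\delta(b)\in[0,1].
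\]
As $\mathcal T$ is short, we may take $t=t_0$. This shows that $\delta$ is continuous, injective and additive near $0$, and hence linear. After rescaling $\xi$, we have $\delta(b)=b$, and iteration gives $\gamma_t=\exp(t\xi)x$. The element $\exp(t_0\xi)$ commutes with $K$ and sends $x$ to $q$, which gives the assertion about $T_xO$.
\end{proof}

\begin{lem}\label{L:trans}
The group $G^0$ acts transitively on $X$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{L:trans}]
By \eqref{E:conn} and time reversal, it is enough to show that every $x\in I^-(O)$ lies in $O$. After moving $x$ by an element of $G^0$, we may assume that $I^+(x)$ contains a point of $O$ in the support of $\m|_O$. There is then a compact set $A\subset O\cap I^+(x)$ of positive measure. Choose an open $V\supset A$ with $\m(V\setminus A)<\m(A)/4$. For $s$ close to $1$, the image of $\m|_A$ under $z\mapsto\gamma^{xz}_s$ is concentrated on $V$ and has density at most $2$, by Lemma~\ref{L:unique}. At least half of its mass therefore lies in $A$. By Fubini's theorem, some $\gamma^{xz}$ satisfies the hypothesis of Lemma~\ref{L:flow}, and so $x\in O$.
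\end{proof}

By Baire's theorem, the bijection $O\to X$ is a homeomorphism. Thus $X$ is a smooth homogeneous manifold, and Lemma~\ref{L:flow} applies to every pair in $P_0$. Fix $(o,z)\in P_0$. Let $\gamma$ and $K$ be as in that lemma, and put $v=\dot\gamma_0$.

\begin{lem}\label{L:metric}
There is a $G^0$-invariant, time-oriented Lorentzian metric on $X$ whose time separation is $\tau$. The group $G^0$ is transitive on its future unit timelike vectors and on its timelike planes.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{L:metric}]
The set $S=\{g\in G^0:o\leq go\}$ is a closed semigroup. By Trotter's product formula, its Lie wedge
\[
\mathfrak w=\{\xi\in\mathfrak g:\exp(t\xi)\in S\text{ for all }t\geq0\}
\]
is a closed convex cone (cf.~\cite{HHL}). Since $\leq$ is antisymmetric, $\mathfrak w\cap-\mathfrak w$ is the isotropy algebra at $o$. Hence $\mathfrak w$ projects to a closed convex cone $W\subset T_oX$ that contains no line and is invariant under $(G^0)_o$. By Lemma~\ref{L:flow}, $W$ contains the initial velocity of $\gamma^{oy}$ for every $(o,y)\in P_0$. Being $K$-invariant, it has the form
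\[
W=\{av+w: a\geq 0,\ w\in\RR^{n-1},\ |w|\leq\beta a\},\qquad0\leq\beta<\infty.
\]

Suppose that $\beta=0$. Then $W$ defines an invariant line field, to which all the geodesics $\gamma^{oy}$ are tangent. Almost every point of $I^+(o)$ thus lies on the integral curve through $o$. The compact connected group $K$ preserves this curve and fixes $o$, so it fixes the curve pointwise. This contradicts Lemma~\ref{L:fix}.

Therefore $W$ is the future cone of a Lorentzian form, which $(G^0)_o$ preserves up to a character $\chi$ with values in $\RR_{>0}$. Let $H$ be the identity component of $G_o$. As the connected isometry group of a space form of dimension at least $2$, it is generated by compact subgroups. Hence $\chi$ is trivial on $H$, and $G^0/H$ has an invariant Lorentzian metric. Isometries of a connected Lorentzian manifold are determined by their $1$-jets at a point. Comparing dimensions, we conclude that $H$ acts faithfully on $T_oX$ as $\SO^0(1,n-1)$, with $K$ as the stabilizer of $v$.

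Let $h\in(G^0)_o$. After multiplying by an element of $H$, we may assume that $dh(v)$ is a positive multiple of $v$. Then $h$ normalizes $K$, so it preserves the arc of fixed points of $K$ through $o$. Since it also preserves $\tau(o,\cdot)$, it fixes an initial segment of $\gamma$. Thus $dh(v)=v$ and $\chi(h)=1$. It follows that $X$ has an invariant time-oriented Lorentzian metric $\mathsf g$, with the stated transitivity properties. We normalize it so that $v$ has length $\tau(o,z)$, and denote its time separation by $\tau_{\mathsf g}$.

For $(x,y)\in P_0$, the curve $\gamma^{xy}$ is a flow line of isometries, and is locally the fixed set of a group $\SO(n-1)$ of isometries. It is therefore a future timelike $\mathsf g$-geodesic. Every future timelike $\mathsf g$-geodesic is locally a translate of an initial piece of $\gamma$, so $\tau$ measures the $\mathsf g$-length of its short segments. This has two consequences. First, $\gamma^{xy}$ has $\mathsf g$-length $\tau(x,y)$, so $\tau\leq\tau_{\mathsf g}$ on $P_0$. Second, applying (S1) to broken timelike $\mathsf g$-geodesics gives $\tau_{\mathsf g}\leq\tau$ everywhere.

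Finally, let $x\ll y$. Since $P_0$ is dense in $P$, there are $(x',y')\in P_0$ arbitrarily close to $(x,y)$, with $x'$ in the chronological $\mathsf g$-future of $x$ and $y'$ in the chronological $\mathsf g$-past of $y$. Then $\tau_{\mathsf g}(x,y)\geq\tau_{\mathsf g}(x',y')\geq\tau(x',y')$. By the continuity of $\tau$, we obtain $\tau_{\mathsf g}=\tau$.
\end{proof}

By Lemma~\ref{L:metric}, $\mathsf g$ has constant curvature. The universal cover $\widetilde X$ develops into the simply connected model space of that curvature. The developing map is equivariant for the universal cover of $G^0$, which by dimension acts on the model as its full connected isometry group. An equivariant local diffeomorphism between homogeneous spaces is a covering. Hence $\widetilde X$ is Minkowski space, de~Sitter space, or the universal cover of anti-de~Sitter space. The last of these has pairs of points with infinite time separation, and is excluded because $\tau$ is finite.

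A deck transformation commutes with the connected isometry group of $\widetilde X$. It therefore sends each point to a point fixed by the same isotropy group. The only non-trivial possibility is the antipodal map of de~Sitter space, and this reverses the time orientation. Thus $X=\widetilde X$, and the proof is complete.
\end{proof}

The assumption $n\geq3$ is necessary.

\begin{example}
Give $\RR^2$ the coordinatewise order and, for $0<\alpha<1$, the time separation $\tau(x,x+(a,b))=a^\alpha b^{1-\alpha}$, $a,b\geq0$. This is the two-dimensional Finsler spacetime of Bogoslovsky \cite{Bo}. Its geodesics are straight segments, so it is non-branching and Lebesgue measure is $2$-admissible. The translations and the maps $(a,b)\mapsto(e^{(1-\alpha)t}a,e^{-\alpha t}b)$ generate a $3$-dimensional group of isometries. For $\alpha\neq\frac12$, however, $\tau$ is not the time separation of a Lorentzian metric.
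\end{example}

\end{document}
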